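\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Sharp joint limiting laws for high-dimensional independence tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many tests of high-dimensional independence combine the sum of squares of the off-diagonal sample covariances with their largest magnitude, and are calibrated by treating the two statistics as independent. We prove that a finite fourth moment suffices for their asymptotic independence, with no relation between the sample size $n$ and the dimension $p$, and that no weaker moment condition does. For sub-Gaussian data with kurtosis $1+\kappa$, we show that the joint distribution function differs from the product of its marginals by at most a constant times $\delta_n=4\log p\,\{p^{-2}+\kappa/(np)\}^{1/2}$, for all $n$ and $p$. This rate is exact: when $\log p=o(n)$, we find the leading term of the difference, whose maximum is $\delta_n/(e\sqrt{2\pi})$. The same bound and expansion hold for Spearman's rank correlations with $\delta_n=4\log p/p$, without any moment condition.
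\end{abstract}

\section{Introduction}

Given $n$ independent observations of a $p$-dimensional vector with standardized coordinates, consider the hypothesis $\mathbf H_0$ that the coordinates are mutually independent. Let $\hat\Sigma=(\hat\sigma_{ij})$ be the sample covariance matrix. Two statistics are standard when $p$ is large.
\begin{itemize}
\item Against dense alternatives, one uses $S_n=\sum_{i<j}\hat\sigma_{ij}^2$ or a variant of it. This statistic is asymptotically normal (Schott, 2005; Chen, Zhang and Zhong, 2010).
\item Against sparse alternatives, one uses $L_n=\max_{i<j}|\hat\sigma_{ij}|$. It has a Gumbel limit under moment and growth conditions (Jiang, 2004; Cai and Jiang, 2011).
\end{itemize}
A test that uses both needs their joint null law. We measure their dependence by
\[
\Delta_n=\sup_{y,z}\big|P(S_n\le z,\,L_n\le y)-P(S_n\le z)P(L_n\le y)\big|.
\]

Li and Xue (2015) discovered that $\Delta_n\to0$. For sub-Gaussian entries and $\log p=o(n^{1/6})$, their main theorem gives $\Delta_n\le C\min(p^{-1/5},\sqrt{n/p})$. For Spearman's correlations they obtain $C\min(n^2,p)^{-1/5}$ in the same range. Asymptotic independence was later established for other $U$-statistics (He, Xu, Wu and Pan, 2021), two-sample problems (Yu, Li and Xue, 2020), regression residuals (Feng, Jiang, Liu and Xiong, 2022) and further rank statistics (Zhao, Wang and Feng, 2026). The weakest moment assumptions that we know are those of Heiny and Kleemann (2023). They prove that $\tr\hat\Sigma^2$ is asymptotically independent of the point process of extreme entries when the data have more than $s\ge4$ moments and $p=O(n^{(s-2)/4})$. Shi (2026) formulates the Bonferroni argument behind these results as a general principle. That argument needs control of the binomial moments of the number of exceedances, which leads to conditions linking $p$, $n$ and the tails. We know of no earlier lower bound for $\Delta_n$.

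In this paper we determine the moment condition under which $\Delta_n\to0$ in all regimes, and the exact speed of the convergence. Theorem~\ref{t1} needs only four moments and places no restriction on the growth of $p$. Theorem~\ref{t2} shows that four moments cannot be relaxed. Theorems~\ref{t3} and~\ref{t4} give the optimal rate, together with its constant when $\log p=o(n)$. For example, if $p\asymp n$, the rate $p^{-1/5}$ is replaced by the exact order $\log p/p$.

Our starting point is that, for every data set and every $y$, only boundedly many sets of $k$ variables are pivotal for the event $\{L_n\le y\}$. We insert this fact into an exact formula for covariances under resampling of the variables. The formula is standard in the study of noise sensitivity (O'Donnell, 2014, Chapter~8; see also Chatterjee, 2008). The bound on pivotal sets is a relative of the Fourier bounds for narrow DNF formulas of Mansour (1995) and Tal (2017). For characteristic functions we adapt the symmetrization of G\"otze (1979) and the block expansions used for $U$-statistics by Bickel, G\"otze and van Zwet (1986).

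Sections 2 and 3 state the results for covariances and for ranks. Section 4 applies them to combined tests, Section 5 discusses their scope, and Section 6 contains the proofs.

\section{Joint Limiting Law}

Let $(x_{ki})$ be an $n\times p$ matrix with columns $X_1,\dots,X_p$, where $n,p\ge2$. Its entries are independent copies of a variable $x$ with $Ex=0$ and $Ex^2=1$, whose law does not depend on $n$ or $p$. Put $\hat\sigma_{ij}=X_i'X_j/n$. When $\kappa=Ex^4-1$ is finite, define
\[
\sigma(a)^2=\frac{\kappa pa^2}{n}+\binom p2\Big(2+\frac{\kappa^2-2}{n}\Big),\qquad
Z_n=\frac{nS_n-\binom p2}{\sigma(p-1)} .
\]
Then $Z_n$ has mean zero and variance one. We write $\Phi$ and $\phi$ for the standard normal distribution function and density.

For a Borel set $B$, let $N(B)$ be the number of pairs $i<j$ with $\hat\sigma_{ij}\in B$. Let $\mathcal E_m$ be the class of all events $\{N(B_1)\le m_1,\dots,N(B_k)\le m_k\}$, where $k$ and the sets $B_s$ are arbitrary and $0\le m_s\le m$. The events $\{L_n\le y\}$ belong to $\mathcal E_0$, and the joint distribution function of the $m+1$ largest entries is given by events in $\mathcal E_m$.

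\begin{theorem}\label{t1}
Suppose that $Ex^4<\infty$ and that $n,p\to\infty$ in an arbitrary way. For every fixed $m$,
\[
\sup_{\Omega\in\mathcal E_m}\ \sup_z\big|P(\{Z_n\le z\}\cap\Omega)-\Phi(z)P(\Omega)\big|\to0 .
\]
In particular, $\Delta_n\to0$. The same holds with $n(\tr\hat\Sigma^2-E\tr\hat\Sigma^2)/\{2\sigma(n+p-1)\}$ in place of $Z_n$.
\end{theorem}

\textbf{Remark 1}: No limit law for $L_n$ is assumed, so the theorem also covers heavy-tailed regimes in which the Gumbel approximation fails. Its last sentence removes both the extra moments and the growth condition from the independence statement of Heiny and Kleemann (2023).

\medskip
The next result shows that the moment condition is the best possible one.

\begin{theorem}\label{t2}
Let $\Psi:[0,\infty)\to[0,\infty)$ be locally bounded, with $\Psi(u)=o(u^4)$ as $u\to\infty$. There are a symmetric $x$ with $Ex^2=1$ and $E\Psi(|x|)<\infty$, and a sequence $n,p\to\infty$, along which $\liminf\Delta_n\ge e^{-1}(1-e^{-1})$.
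\end{theorem}

For the rate of convergence we use the same tail condition as Li and Xue (2015):
\begin{itemize}
\item[(C)] $Ee^{t_0x^2}<\infty$ for some $t_0>0$.
\end{itemize}
Define
\[
\delta_n=4\log p\,\Big(\frac1{p^2}+\frac{\kappa}{np}\Big)^{1/2},\qquad
\lambda(y)=\binom p2P(n\hat\sigma_{12}^2>y).
\]

\begin{theorem}\label{t3}
Suppose Condition (C).
\begin{itemize}
\item[(i)] There is a constant $C$, depending only on the law of $x$, such that $\Delta_n\le C\delta_n$ for all $n,p\ge2$.
\item[(ii)] If $p\to\infty$ and $\log p=o(n)$, then, uniformly in $y$ and $z$,
\begin{equation}\label{main}
P(Z_n\le z,\,nL_n^2\le y)=P(Z_n\le z)P(nL_n^2\le y)+\delta_n\,\phi(z)\,\lambda(y)e^{-\lambda(y)}+o(\delta_n).
\end{equation}
Moreover, $\Delta_n\sim\delta_n/(e\sqrt{2\pi})$.
\end{itemize}
\end{theorem}

\textbf{Remark 2}: The terms of \eqref{main} have a simple meaning. With probability about $\lambda e^{-\lambda}$, exactly one pair exceeds the level $y\approx4\log p$. This pair adds about $y$ to $nS_n$ directly. Its two columns are also longer than usual, which adds about $\kappa yp/n$. The total shift, divided by the standard deviation of $nS_n$, is asymptotic to $\delta_n$.

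\begin{coro}\label{c1}
Under the conditions of Theorem~\ref{t3}(ii), $P(Z_n\le z,\,nL_n^2\le y)-\Phi(z)e^{-\lambda(y)}\to0$ uniformly in $y$ and $z$.
\end{coro}

\section{Model-Free Joint Limiting Law}

Now let the columns be independent, each consisting of i.i.d.\ continuous variables. Let $F_{ki}$ be the rank of $x_{ki}$ within its column, and put $N_{ki}=\{12/(n^2-1)\}^{1/2}\{F_{ki}-(n+1)/2\}$. Spearman's correlations and the associated statistics are
\[
r_{ij}=\frac1n\sum_{k=1}^nN_{ki}N_{kj},\qquad T_n=\sum_{i<j}r_{ij}^2,\qquad M_n=\max_{i<j}|r_{ij}| .
\]
In this model, define $\Delta_n$ and $\lambda(y)$ with $(r_{ij},T_n,M_n)$ in place of $(\hat\sigma_{ij},S_n,L_n)$. Let $Z_n$ be $T_n$ standardized by its mean and standard deviation.

\begin{theorem}\label{t4}
\begin{itemize}
\item[(i)] There is an absolute constant $C$ such that $\Delta_n\le C\log p/p$ for all $n,p\ge2$.
\item[(ii)] If $p\to\infty$ and $\log p=o(n)$, then \eqref{main} and Corollary~\ref{c1} hold with $M_n$ in place of $L_n$ and with $\delta_n=4\log p/p$. Moreover,
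\[
\Delta_n\sim\frac{4}{e\sqrt{2\pi}}\,\frac{\log p}{p}.
\]
\end{itemize}
\end{theorem}

\textbf{Remark 3}: The upper bound does not involve $n$. A lower bound, on the other hand, must restrict $p$. If $p>n!$, two rank vectors coincide, so $M_n=1$ and $\Delta_n=0$.

\section{High-Dimensional Independence Tests}

Suppose that $Ex^4<\infty$ and that $nL_n^2-c_n$ has a continuous limit law $F$ for some constants $c_n$. By Theorem~\ref{t1}, the sum $Z_n+nL_n^2-c_n$ converges in law to $\Phi\star F$. Thus the additive test of Li and Xue (2015), calibrated by this convolution, needs no assumption beyond those for its two marginal limits.

The expansion \eqref{main} also gives the error made by treating two component tests as independent.

\begin{coro}\label{c2}
Assume the conditions of Theorem~\ref{t3}(ii) or Theorem~\ref{t4}(ii). Suppose that the tests based on the sum and on the maximum have exact sizes $\alpha_{1n}\to\alpha_1$ and $\alpha_{2n}\to\alpha_2$, with $\alpha_1,\alpha_2\in(0,1)$. The test that rejects when either of them rejects has size
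\[
\alpha_{1n}+\alpha_{2n}-\alpha_{1n}\alpha_{2n}-\delta_n\,\phi\big(\Phi^{-1}(1-\alpha_1)\big)(1-\alpha_2)\log\frac1{1-\alpha_2}+o(\delta_n).
\]
\end{coro}

The product calibration is therefore conservative for large $p$, by an amount of exact order $\delta_n$.

\section{Discussion}

Our rates compare the joint law with the product of the exact marginals. Replacing the marginals by their limits causes a separate error, which may be larger. When $\log p$ is not $o(n)$, we prove only upper bounds for $\Delta_n$; by Remark~3, the true order there depends on the model. We also do not determine the rate for data with four moments but heavier than Gaussian tails. The bound on pivotal sets is deterministic and holds for the maximum of any function of pairs of variables. It may therefore be useful for other sum and maximum statistics as well.

\section{Proofs}

We write $\|\cdot\|_q$ for the $L^q$ norm and $\ell=\log p$. The constants $c$ and $C$ may depend on the law of $x$ and on fixed parameters, but not on $n$, $p$, $y$, $z$ or $t$. A hat on a function or a measure denotes its Fourier--Stieltjes transform. The first lemma collects the results that we cite, apart from standard inequalities and limit theorems.

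\begin{lemma}\label{tools}
\begin{itemize}
\item[(a)] (Petrov, 1975, Chapters III and V.) Let $F$ be bounded and nondecreasing, and let $G$ have bounded variation, with $F(-\infty)=G(-\infty)$. For $\tau>0$,
\[
\sup|F-G|\le C\int_{-\tau}^{\tau}\frac{|\hat F(t)-\hat G(t)|}{|t|}\,dt+C\sup_{|u-v|\le1/\tau}|G(u)-G(v)| .
\]
A finite measure $\nu$ gives mass at most $C\tau^{-1}\int_{-\tau}^\tau|\hat\nu|$ to each interval of length $1/\tau$.
\item[(b)] (Arratia, Goldstein and Gordon, 1989.) Let $e_{ij}=e(X_i,X_j)$ be symmetric indicators formed from $m$ i.i.d.\ vectors. Then
\[
\Big|P(\text{all }e_{ij}=0)-\exp\Big\{-\binom m2Ee_{12}\Big\}\Big|\le m^3\{(Ee_{12})^2+Ee_{12}e_{13}\}.
\]
\item[(c)] (Petrov, 1975, Chapter VIII.) Let $\xi_k$ be i.i.d.\ with mean zero, variance one and an exponential moment. There is a function $\Lambda$, analytic near zero, such that for $0\le u=o(\sqrt n)$,
\[
P\Big(\sum_{k\le n}\xi_k>u\sqrt n\Big)=\{1-\Phi(u)\}\exp\Big\{\frac{u^3}{\sqrt n}\Lambda\Big(\frac u{\sqrt n}\Big)\Big\}\Big\{1+O\Big(\frac{1+u}{\sqrt n}\Big)\Big\}.
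\]
\item[(d)] (Goldstein, 2005; see Chen, Fang and Shao, 2013, Section 4.1.) The variable $Y=\sqrt{n-1}\,r_{12}$ can be coupled with its zero-biased version $Y^*$ so that $|Y-Y^*|\le d=24/\sqrt n$. Here $Y^*$ has density $E(Y;Y>u)$, and $EYg(Y)=Eg'(Y^*)$ for smooth $g$.
\item[(e)] (Vershynin, 2018, Theorem 4.4.5; Rudelson and Vershynin, 2013.) An $r\times m$ matrix with independent, centered, uniformly bounded entries has squared operator norm at most $C(r+m)$, except with probability $2e^{-(r+m)}$. A vector $v$ with such entries satisfies
\[
P(|v'Bv-Ev'Bv|>s)\le2\exp\{-c\min(s^2/\|B\|_F^2,\ s/\|B\|_{op})\}.
\]
\item[(f)] (Leung and Drton, 2018, Section 4.) As $n,p\to\infty$, $n(T_n-ET_n)/p$ converges in law to $N(0,1)$.
\end{itemize}
\end{lemma}

\subsection{Pivotal sets and resampling}

We treat both models together. In the rank model, $X_i$ denotes the vector $(N_{ki})_{k\le n}$, and we set $\kappa=0$. Let $V_{ij}=(X_i'X_j)^2/n$.

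Let $f$ be the indicator of $\{\max_{i<j}V_{ij}\le y\}$ or of an event in $\mathcal E_m$. Let $f^A$ be the same indicator computed after deleting the columns in $A$, and put
\[
\nabla_Jf=\sum_{A\subset J}(-1)^{|A|}f^A .
\]

\begin{lemma}\label{pivot}
If $f=\one\{\max V_{ij}\le y\}$, then $\sum_{|J|=k}|\nabla_Jf|\le C_k$, where $C_k$ depends only on $k$. If $f$ is the indicator of an event in $\mathcal E_m$, then $\sum_i|\nabla_{\{i\}}f|\le2m+2$.
\end{lemma}

\begin{proof}
Join $i$ and $j$ by an edge when $V_{ij}>y$. Then $f^A=1$ exactly when $A$ is a vertex cover. Every minimal cover of size at most $k$ is obtained by repeatedly taking the first uncovered edge and choosing one of its ends. Hence there are at most $2^k$ such covers, and their union $Q$ has at most $k2^k$ elements. Suppose that $|J|=k$ and $i\in J\setminus Q$. A set $A\subset J\setminus\{i\}$ is a cover if and only if $A\cup\{i\}$ is one, so $\nabla_Jf=0$. We may therefore take $C_k=2^k(k2^k)^k$.

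For the second claim, $f=1$ implies $f^{\{i\}}=1$ for all $i$. If $f=0$, then some $m_s+1$ pairs have $\hat\sigma_{ij}\in B_s$, and $f^{\{i\}}=0$ unless $i$ belongs to one of them.
\end{proof}

Let $E_A$ denote integration over the columns in $A$, and let $D_J=\prod_{i\in J}(\mathrm{Id}-E_{\{i\}})$. Form $X^\rho$ from $X=(X_1,\dots,X_p)$ by keeping each column independently with probability $\rho$, and otherwise replacing it by an independent copy. Define $X^{\rho,J}$ in the same way, except that the columns in $J$ are always kept. For a bounded complex function $g$, put $H(\rho)=Ef(X)g(X^\rho)$. Then $H(1)-H(0)=Efg-Ef\,Eg$, which we denote by $\Cov(f,g)$.

\begin{lemma}\label{interp}
For $0\le\rho\le1$,
\begin{equation}\label{Hk}
H^{(k)}(\rho)=k!\sum_{|J|=k}E\big[\nabla_Jf(X)\,(D_Jg)(X^{\rho,J})\big].
\end{equation}
If $\sum_{|J|=k}|\nabla_Jf|\le C$, then any functions $\Xi_J$ satisfy
\begin{equation}\label{maxb}
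\sum_{|J|=k}E\big|\nabla_Jf(X)\,(D_J\Xi_J)(X^{\rho,J})\big|\le C2^kp^{k/q}\max_J\|\Xi_J\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\sum_If_I$ and $g=\sum_Ig_I$ be the Hoeffding decompositions. Then $H(\rho)=\sum_I\rho^{|I|}Ef_Ig_I$. Since $D_Jg=\sum_{I\supset J}g_I$, we also have
\[
Ef(X)(D_Jg)(X^{\rho,J})=\sum_{I\supset J}\rho^{|I|-k}Ef_Ig_I .
\]
This proves \eqref{Hk} with $f$ in place of $\nabla_Jf$. The other terms $f^A$ of $\nabla_Jf$ contribute nothing: each is free of some $X_i$ with $i\in J$, while $D_Jg$ has mean zero in $X_i$.

The left side of \eqref{maxb} is at most $CE\max_J|(D_J\Xi_J)(X^{\rho,J})|$. The bound follows because $X^{\rho,J}$ has the law of $X$ and there are at most $p^k$ sets $J$.
\end{proof}

\subsection{Moment bounds and asymptotic normality}

Write the Hoeffding decomposition of $V_{ij}$ as $V_{ij}=EV_{12}+w_i+w_j+h_{ij}$. In the covariance model, $EV_{12}=1$, $w_i=|X_i|^2/n-1$, and
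\begin{equation}\label{hij}
h_{ij}=\frac1n\sum_k(x_{ki}^2-1)(x_{kj}^2-1)+\frac1n\sum_{k\ne l}x_{ki}x_{li}x_{kj}x_{lj}.
\end{equation}
Put $U(a)=a\sum_iw_i+\sum_{i<j}h_{ij}$ and $U=U(p-1)$, and let $\sigma^2=\Var U$. Then $Z_n=U/\sigma$. In the covariance model, $\Var U(a)=\sigma(a)^2$.

We call the case $\kappa=0$ \emph{homogeneous}. It consists of the rank model and of symmetric $\pm1$ entries. In this case a group of orthogonal maps, namely permutations or sign changes of the rows, preserves the law of $X_1$ and acts transitively on its support. Consequently $V_{12}$ is independent of $X_1$, and $w_i=0$.

For the rest of this subsection, assume Condition (C) or the rank model. In the rank model, Lemma~\ref{tools}(d) shows that $m(s)=Ee^{sY}$ satisfies
\begin{equation}\label{mgf}
se^{-sd}\le m'(s)/m(s)\le se^{sd}\qquad(s>0).
\end{equation}
Since $Y$ is symmetric and $|Y|\le\sqrt n$, it is sub-Gaussian uniformly in $n$. Also $Y$ is asymptotically normal, so $Eh_{12}^2\to2$. In the covariance model, $X_1'X_2$ is conditionally sub-Gaussian given $X_1$, with parameter $C|X_1|$. Together with Bernstein's inequality, these facts give, for $q\ge1$,
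\begin{equation}\label{mom}
\|w_1\|_q\le C\sqrt\kappa\Big(\sqrt{\tfrac qn}+\tfrac qn\Big),\quad
\|V_{12}\|_q\le Cq\Big(1+\tfrac{\kappa q}n\Big),\quad
E(h_{12}^4\mid X_1)^{1/4}\le C(1+|w_1|).
\end{equation}
Let $w_*=\max|w_i|$ and $h_*=\max|h_{ij}|$. Using moments of order $\ell$, we obtain, for fixed $q$,
\begin{equation}\label{maxmom}
\|w_*\|_q\le C\sqrt\kappa\,(\sqrt{\ell/n}+\ell/n),\qquad\|h_*\|_q\le C\ell(1+\kappa\ell/n).
\end{equation}
Martingale differences satisfy $\|\sum d_j\|_q^2\le C_q\sum\|d_j\|_q^2$ for $q\ge2$. Applying this twice shows, for disjoint $A$ and $B$, that
\begin{equation}\label{block}
\Big\|\sum_{i\in A,\,j\in B}h_{ij}\Big\|_q\le C_q\sqrt{|A||B|},\qquad
\Big\|\sum_{i<j\in A}h_{ij}\Big\|_q\le C_q|A|.
\end{equation}

\begin{lemma}\label{clt}
Let $n,p\to\infty$. Under Condition (C), $U(a)/\sigma(a)$ converges in law to $N(0,1)$ for every sequence $a\ge0$. In the rank model, so does $Z_n$.
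\end{lemma}

\begin{proof}
The rank case is Lemma~\ref{tools}(f), since $\sigma\sim p$. In the covariance case, consider the martingale differences $d_j=aw_j+\sum_{i<j}h_{ij}$. They satisfy $\|d_j\|_4^2\le C\sigma(a)^2/p$, which gives Lyapunov's condition. With $B=\sum_{i<j}(X_iX_i'-I_n)$,
\[
E(d_j^2\mid X_1,\dots,X_{j-1})=\frac{\kappa}{n^2}\sum_k(a+B_{kk})^2+\frac2{n^2}\sum_{k\ne l}B_{kl}^2 .
\]
We have $\|B_{kl}\|_4\le C\sqrt p$, and entries of $B$ with disjoint row indices are independent. The standard deviation of the right side is therefore at most $Cn^{-1/2}\sigma(a)^2/p$. Summing over $j$, we see that the martingale central limit theorem applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Let $a$ be $p-1$ or $n+p-1$. Let $\tilde x$ be $x\one\{|x|\le M\}$, standardized to mean zero and variance one. Then $\varepsilon_M=\|\tilde x-x\|_4\to0$ as $M\to\infty$. Let $Z=U(a)/\sigma(a)$, and let $\tilde Z$ be the same standardized statistic for the truncated entries.

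If $\kappa=0$, then $\tilde Z=Z$ for $M\ge1$. If $\kappa>0$, expand the difference of the two unstandardized statistics by \eqref{hij}. Orthogonality of the terms bounds its variance by $C\varepsilon_M^2(a^2p/n+p^2)\le C\varepsilon_M^2\sigma(a)^2$. In both cases, $\|\tilde Z-Z\|_2\le C\varepsilon_M$ with $C$ independent of $M$.

Let $f$ be the indicator of $\Omega\in\mathcal E_m$, computed from the original data, and let $g=e^{\ii t\tilde Z}$. By \eqref{mom} and \eqref{block}, the terms of $\tilde Z$ that involve $X_i$ have a sum with $L^4$ norm at most $C_Mp^{-1/2}$. Hence $D_{\{i\}}g=D_{\{i\}}\Xi_i$ for a function with $\|\Xi_i\|_4\le C_M|t|p^{-1/2}$. Lemmas~\ref{pivot} and~\ref{interp} give
\[
|\Cov(f,g)|\le\sup_\rho|H'(\rho)|\le C_{m,M}|t|p^{-1/4}.
\]
Apply Lemma~\ref{clt} to $\tilde Z$, and then let $M\to\infty$. We obtain, for each $t$,
\[
\sup_{\Omega\in\mathcal E_m}\big|E(e^{\ii tZ};\Omega)-e^{-t^2/2}P(\Omega)\big|\to0 .
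\]
Along any sequence of events with $P(\Omega)$ bounded away from zero, the conditional law of $Z$ given $\Omega$ therefore tends to $N(0,1)$. P\'olya's theorem gives uniformity in $z$. Sequences with $P(\Omega)\to0$ need no argument. This proves the claim for $Z_n$. Finally,
\[
\tfrac n2(\tr\hat\Sigma^2-E\tr\hat\Sigma^2)=U(n+p-1)+\tfrac12\sum_i(nw_i^2-\kappa).
\]
The variables $nw_1^2$ have mean $\kappa$ and converge in law to $\kappa\chi^2_1$, so they are uniformly integrable. The last sum is thus $o_P(p)$, while $\sigma(a)\ge cp$. \qed

\subsection{Proof of Theorem~\ref{t2}}

Replace $\Psi(u)$ by $u^2+\sup_{v\le u}\Psi(v)$. We construct $x$ with $|x|\ge1$ and $E\Psi(|x|)<\infty$. Dividing it by its standard deviation preserves this moment condition and does not change $\Delta_n$.

Put $a_1=q_1=1$. For $k\ge2$, write $a=a_{k-1}$ and set
\[
p_k=\lceil a_k^4/(k^5a^8)\rceil,\qquad q_k=1/(kp_k).
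\]
Choose $a_k\ge2ka^2$ so large that $p_k\ge k^2$, $q_k\le2^{-k}q_{k-1}$ and $q_k\Psi(a_k)\le2^{-k}$. This is possible because $q_k\le k^4a^8/a_k^4$. Let $x$ be symmetric, with $P(|x|=a_k)=q_k$ for $k\ge2$ and $|x|=1$ otherwise.

Take $(n,p)=(k,p_k)$, and call an entry large if its modulus is at least $a_k$. The event $\Omega_0$ that no entry is large has probability tending to $e^{-1}$. With probability tending to one, there are at most $k$ large entries and they lie in distinct columns. We work on this event. If column $i$ contains a large entry and column $j$ does not, then
\[
|X_i'X_j|\ge a_k-(k-1)a^2>\max(ka^2,\ a_k/2).
\]
On $\Omega_0$, all inner products have modulus at most $ka^2$. Hence $\{L_n\le a^2\}$ coincides with $\Omega_0$.

Let $R$ be the value of $n^2S_n$ after each large entry is replaced by its sign. Terms of $R$ with disjoint index pairs are independent, so $\Var R\le Cp^3k^2a^8$. On $\Omega_0$, we have $n^2S_n=R$. Off $\Omega_0$,
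\[
n^2S_n\ge R-k^3pa^4+(p-k)a_k^2/4\ge R+ck^{5/2}a^4p^{3/2}
\]
for large $k$. By Chebyshev's inequality, $\{n^2S_n\le ER+k^2a^4p^{3/2}\}$ also agrees with $\Omega_0$ up to probability $o(1)$. Therefore $\Delta_n\ge P(\Omega_0)\{1-P(\Omega_0)\}-o(1)$. \qed

\subsection{Decay of characteristic functions}

From now on we assume Condition (C) or the rank model, and work along a sequence with $p\to\infty$. In the homogeneous case, a column takes at most $n^n$ values, all of squared length $n$. If $p>n^n$, two columns coincide, the maximum is constant, and $\Delta_n=0$. We may therefore assume that $p\le n^n$ in that case, so that $n\to\infty$. Put
\[
b=1+\kappa p/n,\qquad\delta=\delta_n=4\ell\sqrt b/p,\qquad t_*=\ell^{1/3}/\delta,\qquad\theta=t/\sigma .
\]
Then $\sigma\asymp p\sqrt b$ and $\delta\asymp\ell b/\sigma$, and $\sigma\sim p\sqrt b$ if $n\to\infty$. For $|t|\le t_*$, we have $|t|\le p/\sqrt b$ and $|\theta|\le C\ell^{-2/3}/b$. For a set $I$ of columns, let
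\[
U_I=(p-1)\sum_{i\in I}w_i+\sum_{i<j\in I}h_{ij}.
\]

\begin{lemma}\label{decay}
Fix $K$. If $1\le|t|\le t_*$, $A\subset I$ and $|A|\ge p|t|^{-1/10}/5$, then $\|E_Ae^{\ii\theta U_I}\|_2\le C_K|t|^{-K}$.
\end{lemma}

\begin{proof}
We may assume that $t$ is large and positive. Since $K$ is arbitrary and the variable is bounded by one, it suffices to prove the bound in any one $L^q$ norm.

\emph{Case 1: $b\ge t$.} Here $\kappa>0$ and $t^3\le bt^2\le p^2$, so $m=\lceil pt^{-3/2}\rceil\le2pt^{-3/2}$. Fix an integer $r$ and choose disjoint sets $A_1,\dots,A_{2r}\subset A$ of size $m$. Let $A_0$ be the rest of $I$. Let $Q$ be the sum of those $h_{ij}$ in $U_I$ that have at least one index outside $A_0$. Split $Q$ into blocks according to the sets $A_s$ containing $i$ and $j$. By \eqref{block}, $\theta$ times each block has $L^q$ norm at most $C_q\theta\sqrt{mp}\le C_qt^{-1/4}$.

Expand $e^{\ii\theta Q}$ to order $r-1$. The remainder has $L^1$ norm $O(t^{-r/4})$. Each other term is a sum of products of at most $r-1$ blocks, and each product is free of some $A_s$ with $s\ge1$. The variable $U_I-Q$ depends on the columns in $A_s$ only through $(p-1)\sum_{i\in A_s}w_i$. Since $\theta p/n\to0$, integrating over $A_s$ produces a factor of modulus
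\[
\big|Ee^{\ii\theta(p-1)(x^2-1)/n}\big|^{nm}\le e^{-c\kappa m\theta^2p^2/n}\le e^{-cmt^2/p}\le e^{-c\sqrt t}.
\]
Taking $r$ large finishes this case.

\emph{Case 2: $b<t$.} Here $\theta p\ge c\sqrt t$. If $\kappa>0$, then $t^2\le Cnp\le Cn^2t$. If $\kappa=0$, then $t\le n^n$. In both cases $n$ is large and $e^{-cn^2}\le C_Kt^{-K}$.

Let $r=\lfloor n/4\rfloor$. For $k\le2r$, let $d_{ki}$ be the difference of entries $2k-1$ and $2k$ of $X_i$, divided by $\sqrt2$. Condition on the unordered pairs of these entries and on the remaining rows. By exchangeability, $d_{ki}=|d_{ki}|\epsilon_{ki}$ with independent uniform signs $\epsilon_{ki}$. The $w_i$ are now fixed, and $X_i'X_j$ equals a constant plus $\sum_kd_{ki}d_{kj}$. Put $\alpha_{ki}=|d_{ki}|\one\{|d_{ki}|\le M\}$. In both models we can fix $M$ so that $E\alpha_{k1}^2\alpha_{l1}^2\ge c$ for $k\ne l$.

Choose disjoint $A_1,A_2\subset A$ of sizes
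\[
m_1=\lfloor|A|/2\rfloor,\qquad m_2=\min(m_1,\lfloor c_1\theta^{-2}\rfloor),
\]
where $c_1$ is a small constant. Let $K_1=\{1,\dots,r\}$ and $K_2=\{r+1,\dots,2r\}$. Condition also on all signs with $\alpha_{ki}=0$ or $i\notin A_1\cup A_2$. The remaining signs fall into the four classes $K_s\times A_{s'}$, and $U_I$ is a multilinear polynomial in them. Its only monomials that meet all four classes are
\[
\tfrac2n\,\alpha_{ki}\alpha_{kj}\alpha_{li}\alpha_{lj}\,\epsilon_{ki}\epsilon_{kj}\epsilon_{li}\epsilon_{lj},\qquad k\in K_1,\ l\in K_2,\ i\in A_1,\ j\in A_2 .
\]
Apply the Cauchy--Schwarz inequality once for each class, introducing independent copies $\epsilon'_{ki}$ of the signs. All other monomials cancel. Let $u_i$ and $v_i$ be the vectors with coordinates $\alpha_{ki}(\epsilon_{ki}-\epsilon'_{ki})$ for $k\in K_1$ and $k\in K_2$, respectively. The pairs $(u_i,v_i)$ are i.i.d., and Jensen's inequality gives
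\begin{equation}\label{box}
E\big|E_Ae^{\ii\theta U_I}\big|^{16}\le E\exp\Big(\frac{2\ii\theta}n\sum_{i\in A_1}u_i'Gv_i\Big),\qquad G=\sum_{j\in A_2}u_jv_j' .
\end{equation}

We claim that $\|G\|_F^2\asymp r^2m_2$, except with probability $Ce^{-c\min(m_2,r^2)}$. Write $G=\mathbf U\mathbf V'$, where $\mathbf U$ and $\mathbf V$ have columns $u_j$ and $v_j$, $j\in A_2$. Given the $\alpha$'s, their entries are independent, centered and bounded. The conditional mean
\[
E(\|G\|_F^2\mid\alpha,\mathbf V)=2\sum_{j\in A_2}|v_j|^2\sum_{k\in K_1}\alpha_{kj}^2
\]
is a sum of $m_2$ i.i.d.\ terms in $[0,Cr^2]$, each with mean at least $cr^2$. By Hoeffding's inequality, it has order $r^2m_2$ except with probability $e^{-cm_2}$. Next, $\|G\|_F^2$ is a quadratic form in the entries of $\mathbf U$. Its matrix has operator norm $\|\mathbf V\|_{op}^2$ and squared Frobenius norm at most $Cr^2m_2\|\mathbf V\|_{op}^2$. Lemma~\ref{tools}(e) bounds the probability that the form deviates from its conditional mean by more than half of that mean by $2e^{-(r+m_2)}+2e^{-cr^2m_2/(r+m_2)}$. This proves the claim.

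Given $G$, the variables $u_i'Gv_i$, $i\in A_1$, are i.i.d.\ and symmetric. Their variance has order $\|G\|_F^2$, and their fourth moment is at most $C\|G\|_F^4$. When $\|G\|_F^2\asymp r^2m_2$, we have $\theta\|G\|_F/n\le C\sqrt{c_1}$. For small $c_1$, each of the $m_1$ conditional characteristic functions in \eqref{box} therefore has modulus at most $e^{-c\theta^2m_2}$. Hence \eqref{box} is at most
\[
e^{-c\theta^2m_1m_2}+Ce^{-cm_2}+Ce^{-cn^2}.
\]
Finally, $\theta^2m_1m_2\ge c\min(\theta^2m_1^2,m_1)\ge ct^{4/5}$, while $m_2\ge c\ell^{4/3}$ and $t\le p$. All three terms are $O(t^{-K})$.
\end{proof}

\subsection{A second-order expansion}

Let $f=\one\{\max V_{ij}\le y\}$, where $y$ may depend on $n$ and $p$. Define
\[
\cA=(p-1)\sum_iEfw_i,\qquad\cB=\sum_{i<j}Efh_{ij},\qquad
\cW=\sum_{1\le|J|\le2}E\Big(|\nabla_Jf|\sum_{i\in J}w_i^2\Big).
\]
Put $\gamma=\Cov(f,Z_n)=(\cA+\cB)/\sigma$. As in Lemma~\ref{interp}, we may replace $f$ by $\nabla_{\{i\}}f$ in $\cA$ and by $\nabla_{\{i,j\}}f$ in $\cB$.

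\begin{lemma}\label{expand}
Suppose that $|\cA|+|\cB|=O(\ell b)$. Then
\[
\sup_z\big|\Cov(f,\one\{Z_n\le z\})+\gamma\phi(z)\big|\le C\cW/b+O(\delta).
\]
If also $n\to\infty$, then $O(\delta)$ may be replaced by $o(\delta)$.
\end{lemma}

\begin{proof}
Take $g=e^{\ii\theta U}$ in Lemma~\ref{interp}. Let $\chi(t)=Eg$ and $\varrho(t)=(1+|t|)^{-4}$. Lemma~\ref{decay} gives $|\chi(t)|\le C\varrho(t)$ for $|t|\le t_*$.

\emph{High frequencies: $p^{1/100}\le|t|\le t_*$.} Put $s=p^{-1/1000}$. For $\rho\le1-s$, at least $ps/2$ columns are resampled, except with probability $e^{-cps}$. Integrating first over these columns and using Lemma~\ref{decay}, we get $|H(\rho)|\le Cp^{-2}$. By Lemma~\ref{pivot} and \eqref{Hk}, each derivative of $H$ is bounded by a constant depending only on its order. With $k=2000$, it follows that
\[
\Big|\sum_{j=0}^k(-1)^j\binom kjH(1-js)\Big|\le s^k\sup|H^{(k)}|\le Cp^{-2}.
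\]
Thus $|H(1)|\le Cp^{-2}$ as well, and
\begin{equation}\label{high}
|\Cov(f,g)|\le Cp^{-2}.
\end{equation}

\emph{Low frequencies: $|t|\le p^{1/100}$.} For $|J|\le3$, write $U=U_{J^c}+R+h_J$, where
\[
R=\sum_{i\in J}R_i,\qquad R_i=(p-1)w_i+\sum_{j\notin J}h_{ij},\qquad h_J=\sum_{i<j\in J}h_{ij}.
\]
We have $\|R\|_q\le C\sigma p^{-1/2}$ and $\|h_J\|_q\le C\sigma/p$. With $g_0=e^{\ii\theta U_{J^c}}$, Taylor's formula gives
\begin{equation}\label{taylor}
g=g_0\{1+\ii\theta R+\ii\theta h_J-\theta^2R^2/2\}+\Xi_J,\qquad\|\Xi_J\|_{100}\le C|t|(1+t^2)p^{-3/2}.
\end{equation}
By \eqref{maxb}, the remainders contribute $O(|t|p^{-1.4})$ to $H^{(k)}$ for $k\le3$. Each other term of \eqref{taylor} involves at most two columns of $J$, so $D_J$ annihilates it when $|J|=3$. Hence
\[
\Cov(f,g)=H'(0)+\tfrac12H''(0)+O(|t|p^{-1.4}).
\]
Here $H^{(k)}(0)/k!=\sum_{|J|=k}E\{\nabla_Jf\cdot E(D_Jg\mid X_J)\}$, where $X_J=(X_i)_{i\in J}$. Also $Eg_0=\chi(t)+O(|t|p^{-1/2})$.

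Split $J^c$ into three blocks of size at least $p/5$, and split each sum over $j\notin J$ accordingly. A product of at most two of the resulting pieces is free of one block. Integrate $g_0$ over that block, and apply the Cauchy--Schwarz inequality, Lemma~\ref{decay} and \eqref{mom}. For $i,j\in J$, this gives
\begin{equation}\label{RR}
|E(g_0R_iR_j\mid X_J)|\le C\varrho(t)\sum_{l\in J}(p+p^2w_l^2).
\end{equation}

For $J=\{i,j\}$, the operator $D_J$ maps the explicit part of \eqref{taylor} to $g_0(\ii\theta h_{ij}-\theta^2R_iR_j)$. By \eqref{RR} and Lemma~\ref{pivot},
\begin{equation}\label{H2}
\tfrac12H''(0)=\ii\theta\chi(t)\cB+O\big(t^2\delta p^{-1/2}+t^2\varrho(t)(p^{-1}+\cW/b)+|t|p^{-1.4}\big).
\end{equation}

In the homogeneous case, $E(g\mid X_1)$ is constant by invariance, so $H'(0)=0=\cA$. Suppose that $\kappa>0$, and take $J=\{1\}$. The term $R_1^2$ is handled by \eqref{RR} together with $p^2Ew_1^2\le pb$. The term $(p-1)w_1$ produces $\cA$. It remains to bound $E(g_0\sum_{j>1}h_{1j}\mid X_1)$.

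Applying one row permutation to all of $X_2,\dots,X_p$ changes neither their joint law nor $g_0$. We may therefore replace $h_{1j}$ by its average over such permutations. By \eqref{hij}, this average is
\[
w_1w_j+\frac{\zeta_1\zeta_j}{n-1},\qquad\zeta_i=\frac1n\sum_{k\ne l}x_{ki}x_{li}.
\]
The $\zeta_j$ are centered with variance at most two. The argument for \eqref{RR} now gives the bound $C\varrho(t)\sqrt p\,(|w_1|/\sqrt n+|\zeta_1|/n)$. Under (C), we have $E\max|\zeta_i|\le C\ell$. By \eqref{maxmom} and Lemma~\ref{pivot}, the total contribution of these terms to $H'(0)$ is at most
\[
C|\theta|\varrho(t)\sqrt p\,\ell/n\le C|t|\delta p^{-1/2}.
\]
Thus $H'(0)=\ii\theta\chi(t)\cA$, with the error of \eqref{H2} plus $O(|t|\delta p^{-1/2})$. Since $1/p=o(\delta)$, integration yields
\begin{equation}\label{low}
\int_{|t|\le p^{1/100}}\frac{|\Cov(f,e^{\ii tZ_n})-\ii t\gamma\chi(t)|}{|t|}\,dt\le C\cW/b+o(\delta).
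\end{equation}

\emph{Smoothing.} Apply Lemma~\ref{tools}(a) with $\tau=t_*$,
\[
F(z)=E(f;Z_n\le z),\qquad G(z)=Ef\cdot P(Z_n\le z)-\gamma\phi(z).
\]
Then $\hat F(t)-\hat G(t)=\Cov(f,e^{\ii tZ_n})-\ii t\gamma e^{-t^2/2}$. The bound on $\chi$ shows that $G$ varies by $O(1/t_*)=o(\delta)$ on intervals of length $1/t_*$. By \eqref{high} and \eqref{low},
\[
\sup|F-G|\le C\cW/b+o(\delta)+C|\gamma|\int_{|t|\le p^{1/100}}|\chi(t)-e^{-t^2/2}|\,dt .
\]
We have $\gamma=O(\delta)$, and the last integral is bounded. If $n\to\infty$, it tends to zero by Lemma~\ref{clt} and dominated convergence.
\end{proof}

\subsection{The effect of one exceedance}

In this subsection, $\ell=o(n)$. Let $e_{ij}=\one\{V_{ij}>y\}$ and $\bar F(y)=Ee_{12}$. Let $E_y$ denote expectation conditional on $V_{12}>y$.

\begin{lemma}\label{tails}
For every sequence $y\asymp\ell$:
\begin{itemize}
\item[(a)] $\log\bar F(y)\sim-y/2$, $P(V_{12}\ge y)\sim\bar F(y)$ and $E_yV_{12}\sim y$;
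\item[(b)] $Ee_{12}e_{13}\le e^{-(1-o(1))y}$;
\item[(c)] $E_yw_1=(\kappa+o(1))y/(2n)$ and $E_yw_1^2=o(\ell/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the covariance model, the first two claims follow from Lemma~\ref{tools}(c).

In the rank model, $V_{12}=nY^2/(n-1)$ and $Y$ is symmetric. Let $G(u)=P(Y>u)$, and let $v\to\infty$ with $v=o(\sqrt n)$. By \eqref{mgf}, $\log m(s)\sim s^2/2$ for $s=o(\sqrt n)$. The G\"artner--Ellis theorem gives $\log G(v)\sim-v^2/2$, which is the first claim.

The density of $Y^*$ is nonincreasing on $[0,\infty)$. At $u\in[0,v]$ it is at most $2vG(u)+G(2v)^{1/2}\le3vG(u)$. Put $a_k=G(v-kd)$ and $\varepsilon=9dv\to0$. The coupling in Lemma~\ref{tools}(d) gives
\[
a_{k+1}-a_k\le\varepsilon a_{k+2}\qquad(0\le k\le v/d-2).
\]
Suppose that $a_1>(1+\sqrt\varepsilon)a_0$. Then $a_2\ge a_1/(2\sqrt\varepsilon)\ge2a_1$, and inductively $a_{k+2}\ge2a_{k+1}$ throughout this range. Hence $a_0\le2^{2-v/d}$. This contradicts $a_0\ge e^{-v^2}$, because $v^2=o(v/d)$. Therefore $P(Y\ge v)\le a_1\le(1+\sqrt\varepsilon)G(v)$, which is the second claim.

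In both models, fix $\eta>0$ and a large $q$. H\"older's inequality and the first claim give
\[
E\{V_{12};V_{12}>(1+\eta)y\}\le C_q\bar F((1+\eta)y)^{1-1/q}=o(\bar F(y)).
\]
This proves the third claim.

(b) In the homogeneous case, $e_{12}$ and $e_{13}$ are independent. Otherwise, $e_{12}e_{13}=1$ implies that $\sum_kx_{k1}(\pm x_{k2}\pm x_{k3})>2\sqrt{ny}$ for some choice of signs. The summands have variance two, and Lemma~\ref{tools}(c) applies.

(c) We may assume that $\kappa>0$. Fix a sign, and put $\xi_k=\pm x_{k1}x_{k2}$, $\omega_k=x_{k1}^2-1$ and $S=\sum_k\xi_k-\sqrt{ny}$. It suffices to prove both claims conditionally on $S>0$.

Tilt the law of each pair $(\xi_k,\omega_k)$ by $e^{\tau\xi_k}$, and denote the new expectation by $E^\tau$. Choose $\tau\sim\sqrt{y/n}$ so that $E^\tau S=0$. All tilted moments stay bounded. Since $E\omega_1\xi_1=0$ and $E\omega_1\xi_1^2=\kappa$,
\[
nE^\tau\omega_1\sim\kappa y/2,\qquad\beta:=\Cov^\tau(\omega_1,\xi_1)/\Var^\tau\xi_1=O(\tau).
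\]
Write $nw_1=nE^\tau\omega_1+\beta S+W$. Here $W=\sum_k\tilde\omega_k$, and under $E^\tau$ the $\tilde\omega_k$ are i.i.d., centered and uncorrelated with $\xi_k$. With $\psi(s)=e^{-\tau s}\one\{s>0\}$,
\begin{equation}\label{tilt}
E(\,\cdot\mid S>0)=\frac{E^\tau\{\,\cdot\ \psi(S)\}}{E^\tau\psi(S)},\qquad E^\tau\psi(S)\ge\frac c{\sqrt y}.
\end{equation}
The lower bound follows from the Berry--Esseen theorem applied to the interval $(0,1/\tau]$. Consequently,
\[
E(w_1^2\mid S>0)\le C(y^2+n\sqrt y)/n^2=o(\ell/n).
\]
Since $s\psi(s)\le1/\tau$, we also have $E(\beta S\mid S>0)=O(\sqrt y)$.

It remains to bound $E(W\mid S>0)$. Consider the measures
\[
\mu(B)=E^\tau(W;S\in B),\qquad\nu(B)=E^\tau(\sqrt n+W^2/\sqrt n;\,S\in B),
\]
which satisfy $|\mu|\le\nu$. Because $E^\tau\tilde\omega_1e^{\ii t\xi_1}=O(t^2)$, we have, for $|t|\le c$,
\[
|\hat\mu(t)|\le Cnt^2e^{-cnt^2},\qquad|\hat\nu(t)|\le C\sqrt n\,(1+nt^4)e^{-cnt^2}.
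\]
Lemma~\ref{tools}(a), applied to the distribution functions of $\mu+\nu$ and $\nu$ with cutoff $c$, gives $\sup_s|\mu((-\infty,s])|\le C$. The function $\psi$ has total variation two, so $E^\tau W\psi(S)=O(1)$. By \eqref{tilt}, $E(W\mid S>0)=O(\sqrt y)$. Hence $E(nw_1\mid S>0)\sim\kappa y/2$.
\end{proof}

\begin{lemma}\label{coef}
Uniformly for $3.9\ell\le y\le10\ell$, with $\lambda=\lambda(y)$,
\[
\cA=-(b-1)y\lambda e^{-\lambda}+o(\ell b),\qquad\cB=-y\lambda e^{-\lambda}+o(\ell),\qquad\cW/b=o(\delta).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{tails} gives $\lambda\le p^{0.05+o(1)}$ and $\bar F(y)^2+Ee_{12}e_{13}\le p^{-3.9+o(1)}$. Let $P_k$ be the probability that $p-k$ given columns span no edge. By Lemma~\ref{tools}(b),
\begin{equation}\label{pois}
P_k=\exp\Big\{-\binom{p-k}2\bar F(y)\Big\}+O(p^{-0.85}).
\end{equation}
In particular, $\lambda P_2=\lambda e^{-\lambda}+o(1)$ and $\lambda^2P_4=O(1)$.

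Let $N$ be the number of pairs of edges that share a vertex. For any variable $\Xi$, H\"older's inequality gives
\begin{equation}\label{cherry}
E|\Xi|N\le p^3\|\Xi\|_{100}(Ee_{12}e_{13})^{0.99}\le Cp^{-0.85}\|\Xi\|_{100}.
\end{equation}
For distinct indices, put $O_{ij}=e_{ij}f^{\{i,j\}}$ and $O_{ik,jl}=e_{ik}e_{jl}f^{\{i,j,k,l\}}$. When $N=0$, the graph is a matching, and the definition of $\nabla_J$ gives
\begin{equation}\label{match}
\nabla_{\{i\}}f=-\sum_jO_{ij},\qquad\nabla_{\{i,j\}}f=-O_{ij}+\sum_{k,l}O_{ik,jl}.
\end{equation}
When $N\ge1$, the absolute values of all terms in \eqref{match}, summed over all indices, total at most $CN$. For the left sides, this follows from Lemma~\ref{pivot}. If a term on the right is nonzero, the graph has a vertex cover of size at most four. Its degrees are at most $2\sqrt N$, so it has at most $8\sqrt N$ edges, and the bound follows again.

We may thus use \eqref{match} everywhere, and bound the error by \eqref{cherry} and \eqref{maxmom}. This gives
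\begin{align*}
\cA&=-2(p-1)\lambda P_2\,E_yw_1+O\big(p^{0.15}\sqrt{\kappa\ell/n}\big),\\
\cB&=-\lambda P_2\,E_yh_{12}+O\big(\lambda^2P_4\,E(|h_{12}|\mid e_{13}e_{24}=1)\big)+o(1),\\
\cW&\le C(\lambda P_2+\lambda^2P_4)\,E_yw_1^2+O(p^{-0.85}\kappa\ell/n).
\end{align*}
In the homogeneous case, $\cA=\cW=0$. Otherwise $p/n\le Cb$, and Lemma~\ref{tails}(c) gives the claims for $\cA$ and $\cW$. The same lemma gives $E_yh_{12}\sim y$.

It remains to show that $E(|h_{12}|\mid e_{13}e_{24}=1)=o(\ell)$. Since $E_y|w_1|\to0$, it suffices to bound
\[
E(V_{12}\mid e_{13}e_{24}=1)=\tr(B^2)/n,\qquad B=E_yX_1X_1'.
\]
In the homogeneous case, the conditioning does not affect $X_1$ or $X_2$, and this quantity is $EV_{12}\le2$. Otherwise, $B$ is positive semidefinite and invariant under row permutations, with $\tr B\le2n$. Its $n-1$ eigenvalues on the complement of the constant vectors are equal, and hence bounded. The remaining eigenvalue is $E_y(\sum_kx_{k1})^2/n$. By Jensen's inequality and Condition (C), it is at most $C\log\{2/\bar F(y)\}\le C\ell$. Therefore $\tr(B^2)/n\le C(1+\ell^2/n)=o(\ell)$.
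\end{proof}

\subsection{Proofs of Theorems~\ref{t3} and~\ref{t4} and of the corollaries}

\emph{Part (ii).} Let $\ell=o(n)$, and consider any sequence $y$. Suppose first that $3.9\ell\le y\le10\ell$. By Lemma~\ref{tails}(a), $\lambda(y)e^{-\lambda(y)}\to0$ when $y/\ell$ stays away from $4$. Hence $y\lambda e^{-\lambda}=4\ell\lambda e^{-\lambda}+o(\ell)$. Lemma~\ref{coef} and $\sigma\sim p\sqrt b$ now give
\[
\gamma=-\delta\lambda e^{-\lambda}+o(\delta).
\]
Lemma~\ref{expand} yields \eqref{main}.

If $y\ge10\ell$, then $1-Ef\le\lambda(10\ell)=p^{-3+o(1)}$. If $y\le3.9\ell$, apply \eqref{pois} at level $3.9\ell$ to two disjoint sets of $\lfloor p/2\rfloor$ columns. By independence, $Ef=O(p^{-1.7})$. In both cases, $\lambda e^{-\lambda}\to0$ and
\[
|\Cov(f,\one\{Z_n\le z\})|\le\min(Ef,1-Ef)=o(\delta).
\]
Thus \eqref{main} holds uniformly.

Let $y_*=\inf\{y:\lambda(y)\le1\}$. Then $y_*\sim4\ell$ and $\lambda(y_*)\le1\le\lambda(y_*-)$, so Lemma~\ref{tails}(a) gives $\lambda(y_*)\to1$. The function $\phi(z)\lambda e^{-\lambda}$ has maximum $1/(e\sqrt{2\pi})$, attained at $z=0$ and $\lambda=1$. This proves the asymptotic formula for $\Delta_n$.

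\emph{Part (i).} Suppose that $\Delta_n/\delta_n\to\infty$ along some sequence of pairs $(n,p)$. Then $p\to\infty$, since $\delta_n\ge4\ell/p$. After passing to a subsequence, either $\ell=o(n)$ or $n=O(\ell)$. Part (ii) excludes the first possibility.

If $n=O(\ell)$, then Lemma~\ref{pivot} and \eqref{maxmom} give, for every $y$,
\[
|\cA|\le Cp\,Ew_*\le C\ell b,\qquad|\cB|\le CEh_*\le C\ell b,\qquad
\cW/b\le C\kappa\ell^2/(n^2b)\le C\delta .
\]
The last inequality uses $\kappa p/n\le b$ and $\ell\le C\sqrt p$. Hence $\gamma=O(\delta)$, and Lemma~\ref{expand} gives $\Delta_n=O(\delta_n)$, a contradiction. The rank model has no parameters other than $n$ and $p$, so its constant is absolute.

\emph{Corollaries.} By \eqref{pois} and the bounds above for $y\notin[3.9\ell,10\ell]$, we have $Ef=e^{-\lambda(y)}+o(1)$ uniformly in $y$. Together with Lemma~\ref{clt} and \eqref{main}, this proves Corollary~\ref{c1} in both models. In Corollary~\ref{c2}, the thresholds satisfy $z\to\Phi^{-1}(1-\alpha_1)$ and $e^{-\lambda(y)}\to1-\alpha_2$. The size is one minus the left side of \eqref{main}, and the stated formula follows. \qed

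\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 9--25.
\item Bickel, P. J., G\"otze, F. and van Zwet, W. R. (1986). The Edgeworth expansion for $U$-statistics of degree two. \emph{Ann. Statist.} 14, 1463--1484.
\item Cai, T. T. and Jiang, T. (2011). Limiting laws of coherence of random matrices with applications to testing covariance structure and construction of compressed sensing matrices. \emph{Ann. Statist.} 39, 1496--1525.
\item Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36, 1584--1610.
\item Chen, L. H. Y., Fang, X. and Shao, Q.-M. (2013). From Stein identities to moderate deviations. \emph{Ann. Probab.} 41, 262--293.
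\item Chen, S. X., Zhang, L.-X. and Zhong, P.-S. (2010). Tests for high-dimensional covariance matrices. \emph{J. Amer. Statist. Assoc.} 105, 810--819.
\item Feng, L., Jiang, T., Liu, B. and Xiong, W. (2022). Max-sum tests for cross-sectional independence of high-dimensional panel data. \emph{Ann. Statist.} 50, 1124--1143.
\item Goldstein, L. (2005). Berry--Esseen bounds for combinatorial central limit theorems and pattern occurrences, using zero and size biasing. \emph{J. Appl. Probab.} 42, 661--683.
\item G\"otze, F. (1979). Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} 50, 333--355.
\item He, Y., Xu, G., Wu, C. and Pan, W. (2021). Asymptotically independent $U$-statistics in high-dimensional testing. \emph{Ann. Statist.} 49, 154--181.
\item Heiny, J. and Kleemann, C. (2023). Asymptotic independence of point process and Frobenius norm of a large sample covariance matrix. arXiv:2302.13914.
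\item Jiang, T. (2004). The asymptotic distributions of the largest entries of sample correlation matrices. \emph{Ann. Appl. Probab.} 14, 865--880.
\item Leung, D. and Drton, M. (2018). Testing independence in high dimensions with sums of rank correlations. \emph{Ann. Statist.} 46, 280--307.
\item Li, D. and Xue, L. (2015). Joint limiting laws for high-dimensional independence tests. arXiv:1512.08819.
\item Mansour, Y. (1995). An $O(n^{\log\log n})$ learning algorithm for DNF under the uniform distribution. \emph{J. Comput. System Sci.} 50, 543--550.
\item O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\item Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.
\item Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18, no.~82.
\item Schott, J. R. (2005). Testing for complete independence in high dimensions. \emph{Biometrika} 92, 951--956.
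\item Shi, H. (2026). A note on the finite-exceedance dependence principle for sum--maximum asymptotic independence. arXiv:2611.03351.
\item Tal, A. (2017). Tight bounds on the Fourier spectrum of $\mathrm{AC}^0$. \emph{Proceedings of the 32nd Computational Complexity Conference}.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Yu, X., Li, D. and Xue, L. (2020). Fisher's combined probability test for high-dimensional covariance matrices. arXiv:2006.00426.
\item Zhao, P., Wang, H. and Feng, L. (2026). Rank-based tests for mutual independence of high-dimensional random vectors via $L_q$ norm. arXiv:2605.25380.
\end{list}}

\end{document}
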